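\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Product-injective labelings of graphs of given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(n,d)$ be the least $N$ such that the vertices of every $n$-vertex graph of maximum degree at most $d$ can be given distinct labels from $[N]$ with distinct products on the edges. Tait and Verstra\"ete showed that $P(n,d)$ passes from $(1+o(1))n$ to $(1+o(1))n\log n$ while $d$ is within a power of $\log n$ of $\sqrt n$. We determine $P(n,d)$ for every $d$, up to a bounded power of $\log\log n$. The transition begins at $d=\sqrt n(\log n)^{1-\log 2+o(1)}$ and ends at $d=\sqrt n(\log n)^{(3-\delta)/2+o(1)}$, where $\delta=0.086\ldots$ is the exponent in the multiplication table problem. For $d\le\sqrt n(\log n)^{1/2-\eps}$ we find the order of magnitude of $P(n,d)$, and across the first threshold we find an asymptotic formula.
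\end{abstract}

\section{Introduction}

An injection $\chi:V(G)\to[N]$ is a \emph{product-injective labeling} of the graph $G$ if the numbers $\chi(u)\chi(v)$, $uv\in E(G)$, are all different. Write $P(n,d)$ for the least $N$ such that every $n$-vertex graph of maximum degree at most $d$ has such a labeling. This function is nondecreasing in $d$, and labeling with primes gives $n\le P(n,d)\le(1+o(1))n\log n$. Throughout, put
\[
L=\log n,\qquad \ell=\log\log n,\qquad d=\sqrt n\,L^{\gamma}.
\]
Let $Q(\lambda)=\lambda\log\lambda-\lambda+1$ and $\delta=2Q(1/\log4)=1-(1+\log\log2)/\log2=0.086\ldots$, and define
\[
f(\gamma)=\begin{cases}
0&\text{if }\gamma\le1-\log2,\\
Q\big((1-\gamma)/\log2\big)&\text{if }1-\log2\le\gamma\le1/2,\\
\gamma-(1-\delta)/2&\text{if }1/2\le\gamma\le(3-\delta)/2,\\
1&\text{if }\gamma\ge(3-\delta)/2.
\end{cases}
\]
Our main result covers all values of $d$.

\begin{theorem}\label{main}
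Uniformly for $1\le d\le n-1$,
\[ P(n,d)=n(\log n)^{f(\gamma)}(\log\log n)^{O(1)}.\]
Moreover, the following hold for an absolute constant $C$.
\begin{itemize}
\item[\rm(i)] $P(n,d)\sim n$ if and only if $d=\sqrt n\,L^{1-\log2}\,2^{-\omega(n)\sqrt\ell}$ with $\omega(n)\to\infty$.
\item[\rm(ii)] $P(n,d)\sim n\log n$ if $d\ge\sqrt n\,L^{(3-\delta)/2}\ell^{C}$, and $P(n,d)=o(n\log n)$ if $d\le\sqrt n\,L^{(3-\delta)/2}\ell^{-C}$.
\end{itemize}
\end{theorem}

For $\gamma<1/2$ the factor $(\log\log n)^{O(1)}$ can be removed. Let $\Phi$ be the standard normal distribution function, and define $k$ and $F$ by
\begin{equation}\label{defk}
4^{k}=\frac{nL^2\sqrt\ell}{d^2},\qquad F=e^{-\ell}\sum_{0\le i\le k}\frac{\ell^i}{i!}.
\end{equation}

\begin{theorem}\label{sharp}
Fix $\eps>0$ and $\xi\in\mathbb R$.
\begin{itemize}
\item[\rm(i)] If $d\le\sqrt n\,L^{1/2-\eps}$, then $P(n,d)\asymp_\eps n/F$.
\item[\rm(ii)] If $d=\sqrt n\,L^{1-\log2}\,2^{(\xi+o(1))\sqrt\ell}$, then $P(n,d)\sim n/\Phi(-\xi)$.
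\end{itemize}
\end{theorem}

The function $P(n,d)$ was introduced by Tait and Verstra\"ete \cite{TV}, following work of Erd\H os \cite{E} on multiplicative Sidon sets and of Bollob\'as and Pikhurko \cite{BP} on sums and differences. They proved that $P(n,d)\sim n$ for fixed $\gamma<-\log2$ and that $P(n,d)\sim n\log n$ for fixed $\gamma>4.5$, and left the intermediate range open. We know of no later improvement. Theorem \ref{main} replaces their exponents by $1-\log2=0.306\ldots$ and $(3-\delta)/2=1.456\ldots$, and both are best possible. We do not determine the power of $\log\log n$ when $\gamma$ lies between $1/2-o(1)$ and $(3-\delta)/2+o(1)$.

As in \cite{TV}, the lower bounds come from random graphs and a count of solutions to $ab=a'b'$. For a finite set $A$ of positive integers, let $g_m$ be the number of two-element subsets of $A$ with product $m$, and put $\En(A)=\sum_m\binom{g_m}2$. It is shown in \cite{TV} that $\En(A)\gg_\eps N^2(\log N)^{-8}$ if $A\subset[N]$ and $|A|\ge(1+\eps)N/\log N$. The next theorem improves the exponent $-8$ to $\delta-4$.

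\begin{theorem}\label{super}
Let $N$ be large and $m\ge N(\log N)^{-3/2}$. If $A\subset[N]$ and $|A|\ge\pi(N)+m$, then
\[\En(A)\ge\frac{m^4(\log N)^{\delta}}{N^2(\log\log N)^{22}}.\]
\end{theorem}

The exponent $\delta$ comes from the multiplication table problem \cite{F1}. Ford \cite{F2} and de la Bret\`eche, Munsch and Tenenbaum \cite{BMT} constructed sets of nearly minimal multiplicative energy by restricting the number of prime factors at every scale. We use that idea, together with the random thinning of \cite{CRR,F2}. The energy lower bound in \cite{BMT} includes the trivial solutions, so it says nothing about $\En(A)$ for the sparse sets needed here. The exponent $1-\log2$ reflects the exponent $2\log2-1$ for product sets of dense sets, due to Pomerance and S\'ark\"ozy \cite{PS}; see also Xu and Zhou \cite{XZ}.

The upper bounds require a gain of $\log n$ over the local lemma, for every graph. The theorem of Delcourt and Postle \cite{DP} on matchings with forbidden configurations gives a gain of this kind, but its codegree hypothesis fails here: a pair $\{a,2a\}$ can lie in linearly many solutions. Instead we draw a partial labeling from a hard-core model and resample a neighborhood. This idea comes from work on independent sets and colorings of locally sparse graphs by Shearer \cite{S}, Alon \cite{A}, Davies, Jenssen, Perkins and Roberts \cite{DJPR}, and Molloy \cite{M}.

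\medskip

{\bf Notation and Organization.} Section \ref{prelim} lists the known results that we use. Section \ref{upper} proves the upper bounds, and Section \ref{lower} proves Theorem \ref{super} and the lower bounds. Theorem \ref{main}(i) follows from Theorem \ref{sharp}(ii) by monotonicity, and the second half of Theorem \ref{main}(ii) follows from the displayed estimate in Theorem \ref{main}.

Logarithms are natural, $n$ is large, and $X\ll Y$ means $X=O(Y)$. We write $\Omega(m)$ for the number of \emph{odd} prime factors of $m$, counted with multiplicity, and $\Omega(m,x)$ for the number of these that are at most $x$. The neighborhood of a vertex $v$ is $\Gamma(v)$. The \emph{product} of an edge with both ends labeled is the product of the two labels. By monotonicity it suffices to treat the range
\begin{equation}\label{range}
\sqrt n\le d\le\sqrt n\,L^2,\qquad n\le N\le2nL,
\end{equation}
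which is assumed in all the lemmas.

\section{Preliminaries}\label{prelim}

We use without comment the Prime Number Theorem, Mertens' estimates, Chernoff's bound, and the fact that an integer up to $N^2$ has $n^{o(1)}$ divisors.

\medskip

{\bf The number of prime factors.} The first two statements below are special cases of inequalities of Halberstam and Richert and of Hal\'asz; see \cite[Chapter 0]{HT}. The third is the Erd\H os--Kac theorem \cite{T}.

\begin{proposition}\label{nt}
Let $x$ be large.
\begin{itemize}
\item[\rm(a)] If $g$ is completely multiplicative, $0\le g(p)\le5/2$ for all primes $p$, and $g(2)\le1$, then $\sum_{m\le x}g(m)\ll x\exp\big(\sum_{p\le x}(g(p)-1)/p\big)$.
\item[\rm(b)] For $0\le i\le\frac52\log\log x$, the number of $m\le x$ with $\Omega(m)=i$ is $O\big(x(\log\log x)^i/(i!\log x)\big)$.
\item[\rm(c)] For fixed $t$, the number of $m\le x$ with $\Omega(m)\le\log\log x+t\sqrt{\log\log x}$ is $(\Phi(t)+o(1))x$.
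\end{itemize}
\end{proposition}

Summing (b) up to $2.4\ell$, and treating larger values by (a) with $g=2.4^{\Omega}$, we get for integers $0.7\ell\le h\le\ell$ that
\begin{equation}\label{tail}
|\{m\le N^2:\Omega(m)\ge2h\}|\ll\frac{N^2}{L}\cdot\frac{\ell^{2h}}{(2h)!}.
\end{equation}

{\bf Counting 4-cycles.} The following standard consequence of convexity is \cite[Lemma 1]{TV}.

\begin{proposition}\label{c4}
A bipartite graph with parts $X,Y$ and $e$ edges, where $e\ge2|X|$ and $e^2\ge4|X||Y|^2$, has at least $e^4/(64|X|^2|Y|^2)$ cycles of length four.
\end{proposition}

\section{Proof of the upper bounds}\label{upper}

Fix an $n$-vertex graph $G$ of maximum degree at most $d$.

\subsection{A random partial labeling}

A \emph{partial labeling} is a product-injective labeling $\chi$ of an induced subgraph of $G$. For a vertex $v$ and an unused label $a$, let $Z(v,a)$ be the number of labeled neighbors $x$ of $v$ such that $a\chi(x)$ is the product of an edge of $G-v$. If $Z(v,a)=0$, then $v$ can be given the label $a$, in place of its current label if it has one. Put $\Theta=L/1000$.

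Suppose that $A_1,A_2\subset[N]$ are disjoint and that every vertex $v$ has lists $A_1(v)\subset A_1$ and $A_2(v)\subset A_2$. Given $\chi$, call $a\in A_t(v)$ \emph{cheap for $v$} if $a$ is unused, $v$ has no label in $A_1\cup A_t$, and $Z(v,a)\le\Theta$.

\begin{lemma}\label{key}
If every nonempty list has size at least $n^{1-1/200}$, then there is a partial labeling from the lists such that, summing over the nonempty lists,
\[\sum_{v,t}\frac{|\{a\in A_t(v):a\text{ is cheap for }v\}|}{|A_t(v)|}\le n^{1-1/2000}.\]
\end{lemma}

\begin{proof}
A \emph{placement} is a pair $\alpha=(x,b)$ with $b$ in a list of $x$, and we view a partial labeling as a set of placements. Let $K=n^{1/100}$. If $b\in A_t(x)$, give $\alpha$ the weight
\[w_\alpha=K^{3-t}/|A_t(x)|\le\Lambda:=n^{-1+1/40}.\]
Choose a partial labeling $\chi$ from the lists with probability proportional to $\prod_{\alpha\in\chi}w_\alpha$. Subsets of partial labelings are partial labelings, so every set $T$ of placements satisfies
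\begin{equation}\label{spread}
\Prob(T\subset\chi)\le\Lambda^{|T|}.
\end{equation}

Fix $v$, $t$ and $a\in A_t(v)$. Let $\mathcal A$ be the event that $a$ is unused and $v$ has no label in $A_1\cup A_t$. Call an edge \emph{outer} if it has no end in $\Gamma(v)$, and let $B$ be the set of $b\ne a$ such that $ab$ is the product of an outer edge. Put $S=\chi\cap(\Gamma(v)\times B)$ and $\sigma=\chi\setminus S$. Then $\sigma$ determines $B$ and the event $\mathcal A$, and $|S|\le Z(v,a)$ on $\mathcal A$.

A placement is \emph{addable} to a partial labeling if it does not belong to it and their union is a partial labeling. Let $\mathcal C$ be the set of placements in $\Gamma(v)\times B$ that are addable to $\sigma$. Let $Y$ be the total weight of $\mathcal C$, and let $Y'$ be the total weight of those members of $\mathcal C$ that are not addable to $\chi$. Given $\sigma$, the set $S$ ranges over the subsets of $\mathcal C$ for which $\sigma\cup S$ is a partial labeling, with probability proportional to $\prod_{\alpha\in S}w_\alpha$. In particular,
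\begin{equation}\label{empty}
\Prob(S=\emptyset\mid\sigma)\ge\prod_{\alpha\in\mathcal C}(1+w_\alpha)^{-1}\ge e^{-Y}.
\end{equation}

{\bf Claim 1.} {\em $\Prob(\mathcal A,\ Z(v,a)\ne|S|)\le n^{-1/4}$ and $\Ex Y'\le n^{-1/4}$.}

{\it Proof.} We take union bounds using \eqref{spread}. In the first event there are distinct $x,s\in\Gamma(v)$ and $s'\in\Gamma(s)\setminus\{x\}$ with $a\chi(x)=\chi(s)\chi(s')$. This has probability at most $d^3N^{1+o(1)}\Lambda^3\le n^{-1/4}$.

For the second bound, suppose that $O(1)$ placements of $\chi$ have been specified. Specifying in addition an edge with a prescribed product and at least one new end multiplies the union bound by at most
\[\zeta:=dn^{1+o(1)}\Lambda^2+O(d\Lambda)=n^{-0.45+o(1)}.\]
If $\alpha=(x,b)\in\mathcal C$ is not addable to $\chi$, then some $(x',b')\in S$ is involved in the obstruction. There are outer edges $e,e'$ with products $ab,ab'$, and these avoid $x$ and $x'$. There are four cases. In each we bound the contribution to $\Ex Y'$, including a factor $\Lambda$ for $w_\alpha$.
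\begin{itemize}
\item $b=b'$. Using $e$, the contribution is at most $d^2N\Lambda^2\zeta$.
\item $x=x'$ and $b\ne b'$. Using $e$ and $e'$, it is at most $dN^2\Lambda^2\zeta^2$.
\item $b\neq b'$, $xx'$ is an edge, and $bb'$ is the product of an edge $e''$ disjoint from $xx'$. The edges $e,e',e''$ have distinct products. They do not form a triangle, since its labels would be $a,b,b'$, whereas $b'$ is the label of $x'$. So they can be ordered so that each has a new end, and the contribution is at most $d^2N^2\Lambda^2\zeta^3$.
\item $b\ne b'$, and there are disjoint edges $xs,x's'$ with $b\chi(s)=b'\chi(s')$. One of $e,e'$ has an end outside $\{s,s'\}$, so the contribution is at most $d^4N^{2+o(1)}\Lambda^4\zeta$.
\end{itemize}
Each of these is at most $n^{-0.3+o(1)}$. \qed

\medskip

{\bf Claim 2.} {\em $\Prob(Y>4\Theta,\ |S|\le\Theta)\le2^{\Theta}n^{-1/4}+2^{-\Theta}$.}

{\it Proof.} Condition on $\sigma$. For $\alpha\in\mathcal C$, pairing each set $S$ containing $\alpha$ with $S\setminus\{\alpha\}$ gives
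\[2\,\Ex\big[\mathbf 1_{\alpha\in S}\,2^{-|S|}\big]=w_\alpha\,\Ex\big[\mathbf 1_{\alpha\text{ addable to }\chi}\,2^{-|S|}\big].\]
Summing over $\alpha$ gives $\Ex[(Y-2|S|)2^{-|S|}]\le\Ex Y'$. If $Y>4\Theta$, then $(Y-2s)2^{-s}$ is at least $2\Theta2^{-\Theta}$ for $s\le\Theta$, and at least $-2^{1-2\Theta}$ for all $s$. Hence $\Prob(|S|\le\Theta)\le2^\Theta\Ex Y'+2^{-\Theta}$. Now average over $\sigma$ and use Claim 1. \qed

\medskip

By \eqref{empty}, $\Prob(\mathcal A,\,Y\le4\Theta)\le e^{4\Theta}\Prob(\mathcal A,\,S=\emptyset)$. With the two claims, this gives
\[\Prob(a\text{ is cheap for }v)\le e^{4\Theta}\,\Prob(\mathcal A,\ Z(v,a)=0)+2^{1-\Theta}.\]
If $\mathcal A$ holds and $Z(v,a)=0$, we may give $v$ the label $a$, after erasing its label from $A_2(v)$ if $t=1$ and it has one. The placements from $A_2(v)$ have total weight at most $K$, so
\[\Prob(\mathcal A,\ Z(v,a)=0)\le\frac{(1+K)^{2-t}}{w_{(v,a)}}\Prob(\chi(v)=a)\le\frac{2|A_t(v)|}{K}\Prob(\chi(v)=a).\]
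So the sum in the lemma has expectation at most $2n(2e^{4\Theta}/K+2^{1-\Theta})\le n^{1-1/2000}$.
\end{proof}

\subsection{Label systems}

To use Lemma \ref{key} we need upper bounds on $Z$ that hold for \emph{every} partial labeling from the lists. We get them by assigning the lists at random.

A \emph{label system} is a pair of disjoint sets $A_1,A_2\subset[N]$, each partitioned into \emph{classes} of size at least $n^{1-1/200}$, with the following properties. The set $A_1$ may be empty, and it contains no prime greater than $N/2$. There are disjoint sets $\cP_i$ of primes in $(\sqrt N,N/2]$, none of which divides an element of $A_1$, such that every class of $A_2$ has the form $y\cP_i$ for an integer $y$.

Put $A=A_1\cup A_2$, and let $r(a,b)$ be the number of $c\in A\setminus\{a,b\}$ with $ab/c\in A$. For a class $C\subset A_t$ let $\mu(C)=|C|/|A_t|$. With sums running over the classes of both sets, define
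\[R(C,C')=\max_{a\in C,\,b\in C'}r(a,b),\qquad R(C)=\sum_{C'}\mu(C')R(C,C'),\qquad \bar R=\sum_C\mu(C)R(C).\]

\begin{lemma}\label{system}
Fix $0<\eps\le1$. Suppose a label system satisfies $d^2\bar R\le10^{-7}\eps|A_2|L$, and that either
\begin{center}
{\rm(I)} $A_1=\emptyset$ and $|A_2|\ge8n$,\qquad or\qquad {\rm(II)} $|A_1|\ge(1+\eps)n$ and $|A_2|\ge n/L$.
\end{center}
Then $P(n,d)\le N$.
\end{lemma}

\begin{proof}
Put $\rho=4\bar R$, and delete the classes $D\subset A_2$ with $R(D)>2\bar R$. At least half of $A_2$ remains, so each $\mu(C)$ at most doubles. In the new system $\bar R\le\rho$, every class $D\subset A_2$ has $R(D)\le\rho$, and
\begin{equation}\label{rho}
d^2\rho\le10^{-3}\eps\Theta|A_2|.
\end{equation}

Independently for each $v$ and each nonempty $A_t$, let $A_t(v)$ be the class $C\subset A_t$ with probability $\mu(C)$. Since $\mu(C)\ge n^{-1/150}$, Chernoff's bound lets us fix the lists so that the following hold. Each class $C$ is a list of $(1+o(1))n\mu(C)$ vertices. Every vertex has at most $2d\mu(C)$ neighbors with list $C$, and at most $2d\mu(C)\mu(D)$ neighbors with both lists $C\subset A_1$ and $D\subset A_2$.

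Take $\chi$ from Lemma \ref{key}. Call $v$ \emph{exceptional} if more than a proportion $\eps/6$ of one of its lists is cheap for $v$. There are $O(n^{1-1/2000})$ exceptional vertices. For a class $D\subset A_2$, let $V_D$ be the set of vertices with list $D$, and call $D$ \emph{crowded} if more than half of its labels are used.

\medskip

{\bf Claim 1.} {\em Only $O(Ln^{1-1/2000})$ vertices $v$ have $A_2(v)$ crowded.}

{\it Proof.} In case (I) no class is crowded, as $|V_D|\le2n\mu(D)\le|D|/2$. In case (II), at least a proportion $\eps/3$ of each class of $A_1$ is unused. Let $U_D$ be the set of nonexceptional vertices of $V_D$ with no label in $A_1$. For $v\in U_D$, at least a proportion $\eps/6$ of the labels $a\in A_1(v)$ are unused and have $Z(v,a)>\Theta$.

For unused $a$, let $\phi(a)$ be the number of labeled vertices $x$ such that $a\chi(x)$ is the product of an edge. Summing over labeled edges $ss'$,
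\[\sum_{a\in A_1\text{ unused}}\phi(a)\le\sum_{ss'}r(\chi(s),\chi(s'))\le\sum_{C,C'}2n\mu(C)\cdot2d\mu(C')R(C,C')\le4dn\rho.\]
If $a\in C$, then the sum of $Z(v,a)$ over vertices $v$ with lists $C$ and $D$ is at most $2d\mu(C)\mu(D)\phi(a)$. Therefore
\[\frac{\eps\Theta}6|U_D|\le\sum_{C\subset A_1}\frac{2d\mu(C)\mu(D)}{|C|}\sum_{a\in C\text{ unused}}\phi(a)\le8d^2\rho\,\mu(D),\]
and \eqref{rho} gives $|U_D|\le|D|/4$. So if $D$ is crowded, then $V_D$ contains at least $|D|/4$ exceptional vertices. Since $|V_D|\le2n\mu(D)\le4L|D|$, the claim follows. \qed

\medskip

{\bf Claim 2.} {\em If $v$ is not exceptional and $D=A_2(v)$ is not crowded, then $v$ is labeled.}

{\it Proof.} Otherwise the sum of $Z(v,a)$ over unused $a\in D$ is at least $\Theta|D|/3$. Write $D=y\cP_i$. Suppose $a=yp\in D$ is unused, $x\in\Gamma(v)$, and $a\chi(x)=\chi(s)\chi(s')$ for an edge $ss'$. We may assume $p\mid\chi(s)$. Then $\chi(s)=y'p$, where $y'\cP_i$ is a class and $y'\ne y$, and $\chi(s')=y\chi(x)/y'$.

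If $\chi(x)$ lies in the class $C'$, then there are at most $R(D,C')$ possible values of $y'$. Indeed, fix $p_0\in\cP_i$ not dividing $\chi(x)$; then each $y'p_0$ is counted by $r(yp_0,\chi(x))$. Now $x$ and $y'$ determine $s'$. The vertex $s$ is one of at most $2d\mu(y'\cP_i)=2d\mu(D)$ neighbors of $s'$, and it determines $a$. So the sum is at most
\[\sum_{C'}2d\mu(C')R(D,C')\cdot2d\mu(D)\le4d^2\rho|D|/|A_2|<\Theta|D|/3,\]
a contradiction. \qed

\medskip

Thus $o(N/\log N)$ vertices are unlabeled. Give them distinct primes from $(N/2,N]$. Each of these primes divides no other label, so the resulting labeling is product-injective.
\end{proof}

For a nonempty set $\Y$ of integers in $[2,n^{1/300}]$, let $\nu(y,y'')$ be the number of $y'\in\Y\setminus\{y\}$ with $1/2<y'/y<2$ and $yy''/y'\in\Y$. Put
\[S(\Y)=\sum_{y\in\Y}\frac1y,\qquad \bar\nu(\Y)=\frac1{S(\Y)^2}\sum_{y,y''\in\Y}\frac{\nu(y,y'')}{yy''}.\]
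For $2^{j-1}<y\le2^j$, let $\cP(y)$ be the set of primes in $(N/2^{j+1},N/2^j]$. The sets $y\cP(y)$, $y\in\Y$, are disjoint subsets of $(N/4,N]$, and $|\cP(y)|\asymp N/(yL)$.

\begin{lemma}\label{thin}
For every such $\Y$, $\displaystyle P(n,d)\ll\frac{nL}{S(\Y)}\Big(1+d\sqrt{\bar\nu(\Y)/(nL)}\Big)$.
\end{lemma}

\begin{proof}
Write $S,\bar\nu$ for $S(\Y),\bar\nu(\Y)$. Let $c_1$ be a small constant and $C_1$ a large one, and put
\[\theta=\min\Big\{1,\,c_1\sqrt{nL/(d^2\bar\nu)}\Big\},\qquad N=\lceil C_1nL/(\theta S)\rceil.\]
It suffices to show $P(n,d)\le N$, so we may assume $N\le2nL$. As $S\le L$, we have $N\ge n$ and $\theta\ge1/L$.

Split each of the distinct sets $\cP(y)$ into $M=\lceil L^2\rceil$ nearly equal parts. The sets $y\cP$, with $y\in\Y$ and $\cP$ a part of $\cP(y)$, have total size $T\asymp NS/L$. Keep each independently with probability $\theta$, and let the kept sets be the classes of $A_2$, with $A_1=\emptyset$. By Chebyshev's inequality, $|A_2|\ge\theta T/2\ge8n$ with probability $1-o(1)$.

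Unique factorization shows that $R(y\cP,y''\cP')$ is at most twice the number of $y'\ne y$ for which $y'\cP$ and $(yy''/y')\cP'$ are classes. If $\cP\ne\cP'$, the four classes involved are distinct. If $\cP=\cP'$, at least two are distinct, and for given $y,y''$ this case accounts for a proportion $O(1/M)$ of the pairs of labels. Hence
\[\Ex\sum_{C,C'}|C||C'|R(C,C')\ll(\theta^4+\theta^2/M)T^2\bar\nu\ll\theta^4T^2\bar\nu.\]
So some outcome has $|A_2|\ge8n$ and $\bar R\ll\theta^2\bar\nu\le c_1^2nL/d^2$. Apply Lemma \ref{system}(I) with $\eps=1$.
\end{proof}

\subsection{Sets with few solutions}

\begin{lemma}\label{sets}
{\rm(a)} Uniformly for $1/\log4\le\lambda\le1$, there is a set $\Y\subset[2,n^{2/\ell^2}]$ with
\[S(\Y)\ge L^{1-Q(\lambda)}\ell^{-O(1)},\qquad\bar\nu(\Y)\le L^{\lambda\log4-1}\ell^{O(1)}.\]
Each $y\in\Y$ has $\Omega(y)\le\lambda\ell+1$, and $\Omega(y)-\Omega(y,x)\ge\lambda(\ell-\log\log x)-O(\log\ell)$ for $3\le x\le n$.

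{\rm(b)} Fix $0<\eps\le1/10$. For integers $(1/\log4+\eps)\ell\le h\le\ell$, there is a set $\Y\subset[2,n^{1/300}]$ with
\[S(\Y)\gg_\eps\sum_{i\le h}\frac{\ell^i}{i!},\qquad\bar\nu(\Y)\ll_\eps\frac{4^h}{L\sqrt\ell}.\]
\end{lemma}

\begin{proof}
Let $H(x)=\sum_{z<p\le x}1/p$ and $H=H(W)$, with the following parameters.
\begin{itemize}
\item In (a): $z=\ell^3$, $W=n^{1/\ell^3}$, $h=\lceil\lambda H\rceil$, $\kappa=h/H$ and $B=1$. Here $H=\ell-O(\log\ell)$ and $H\le\ell$.
\item In (b): $z$ and $B$ are large constants, $W=n^{1/10000}$ and $\kappa=1/\log4+\eps/3$. Here $H=\ell+O(1)$.
\end{itemize}
Let $\Y$ consist of the integers $y\in[2,n^{1/300}]$ that are products of at most $h$ distinct primes from $(z,W]$ and satisfy
\begin{equation}\label{barrier}
\Omega(y)-\Omega(y,x)\ge\kappa(H-H(x))-B\qquad\text{for all }x\le W.
\end{equation}
The assertions in (a) about individual $y$ follow at once. Put $\Sigma=\sum_{i\le h}H^i/i!$.

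\medskip

{\bf Claim 1.} {\em In {\rm(a)}, $S(\Y)\gg H^h/(\ell\,h!)\gg\Sigma/\ell^2$. In {\rm(b)}, $S(\Y)\gg\Sigma$.}

{\it Proof.} Let $V_1,\dots,V_i$ be independent and uniform on $[0,H]$, and let $p_j$ be the least prime with $H(p_j)\ge H-V_j$. Then $p_j=p$ with probability $1/(pH)$ for $z<p\le W$. So the elements of $\Y$ with $i$ prime factors contribute $\Prob(p_1\cdots p_i\in\Y)H^i/i!$ to $S(\Y)$. Two of the $p_j$ coincide with probability $O(1/z)$. Condition \eqref{barrier} holds if, for each $u\in[0,H]$, at least $\kappa u-B$ of the $V_j$ are less than $u$.

In (a) take $i=h$. It is enough that the $j$th smallest of the $V$'s is less than $jH/h$ for every $j$. By the count of parking functions \cite{KW}, this has probability $(h+1)^{h-1}/h^h\ge1/h$. As $1/z=o(1/h)$ and $W^h\le n^{2/\ell^2}$, the claim follows.

In (b) take $(\kappa+\eps/3)H\le i\le h$. For an integer $u\le H$, the probability that fewer than $\kappa u$ of the $V_j$ are less than $u$ is $e^{-c(\eps)u}$ at most, with $c(\eps)>0$. So for large $B$, \eqref{barrier} fails with probability at most $1/10$. Also $\Ex\log(p_1\cdots p_i)\le2\log W$, so the product exceeds $n^{1/300}$ with probability at most $1/10$. Hence $\Prob(p_1\cdots p_i\in\Y)\ge1/2$. The terms $H^i/i!$ increase for $i\le H$, so these values of $i$ account for a positive proportion of $\Sigma$. \qed

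\medskip

{\bf Claim 2.} $\displaystyle\sum_{y,y''\in\Y}\frac{\nu(y,y'')}{yy''}\ll\frac{\Sigma^24^h}{\log W}\sum_{0\le u\le\ell}\frac{e^u4^{-\kappa u}}{\sqrt{1+\max\{h-\kappa u,0\}}}$.

{\it Proof.} For $y'$ counted by $\nu(y,y'')$, write $y'/y=t/s$ in lowest terms. Then $s\mid y$, $t\mid y''$, $st>1$ and $1/2<s/t<2$. By symmetry, at the cost of a factor 2, we may assume that the largest prime $p$ of $st$ divides $s$. Write $y=py_0$ and $s=ps_0$. Put $x_u=W^{e^{-u}}$, and let $u\ge0$ be the integer with $x_{u+1}<p\le x_u$. Then $H-H(x_u)=u+O(1)$.

Fix $y_0,y''$ and $u$, and put $r=2h-\Omega(y)-\Omega(y'')$. The numbers $s_0$ and $t$ are built from the prime factors of $y_0$ and $y''$ up to $x_u$. By \eqref{barrier}, the total number $m$ of these factors satisfies $m+r\le2h-2\kappa u+O(1)$. Both $y'$ and $yy''/y'$ have at most $h$ prime factors, so $\Omega(t)-\Omega(s)$ takes at most $r+1$ values. By Vandermonde's identity, the number of pairs $(s_0,t)$ is at most
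\[(r+1)\binom m{\lfloor m/2\rfloor}\ll\frac{2^{m+r}}{\sqrt{m+r+1}}\ll\frac{4^{h-\kappa u}}{\sqrt{1+\max\{h-\kappa u,0\}}}.\]
For each pair, $p$ exceeds $x_{u+1}$ and lies within a factor 2 of $t/s_0$, so the sum of $1/p$ is $O(e^u/\log W)$. Finally, the sums of $1/y_0$ and of $1/y''$ are each at most $\Sigma$. \qed

\medskip

In (a), $\kappa\log4\ge1$, so the sum over $u$ is $O(\ell)$. In (b), $\kappa\log4$ is a constant greater than 1, so the sum is $O(\ell^{-1/2})$. The lemma now follows from the claims and Stirling's formula.
\end{proof}

\subsection{The upper bounds in Theorem \ref{main} and Theorem \ref{sharp}(i)}

Lemmas \ref{thin} and \ref{sets}(a) give, for $1/\log4\le\lambda\le1$,
\[P(n,d)\le nL^{Q(\lambda)}\big(1+L^{\gamma-1+\lambda\log2}\big)\ell^{O(1)}.\]
Take $\lambda=1$ if $\gamma\le1-\log2$, take $\lambda=(1-\gamma)/\log2$ if $1-\log2\le\gamma\le1/2$, and take $\lambda=1/\log4$ if $\gamma\ge1/2$. Together with the labeling by primes, this gives $P(n,d)\le nL^{f(\gamma)}\ell^{O(1)}$.

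For Theorem \ref{sharp}(i) we may assume $\eps\le1/10$. Apply Lemma \ref{sets}(b) with $h=\lfloor\min\{k,\ell\}\rfloor$. Then $S(\Y)\gg LF$, and $d^2\bar\nu(\Y)\ll nL$ by \eqref{defk}. Lemma \ref{thin} gives $P(n,d)\ll n/F$. \qed

\subsection{The upper bound in Theorem \ref{sharp}(ii)}

Here $k=\ell-(\xi+o(1))\sqrt\ell$. Fix $0<\eps<1$, and choose $0<\eta<1$ with $(1+3\eps)\Phi(-\xi-\eta)>(1+2\eps)\Phi(-\xi)$. Put $N=\lceil(1+3\eps)n/\Phi(-\xi)\rceil$ and $h=\ell-(\xi+\eta)\sqrt\ell$. Let $\mathcal G$ be the set of integers $a\in(N/\ell,N]$ with $\Omega(a)\le h$ and
\begin{equation}\label{bar2}
\Omega(a)-\Omega(a,x)\ge\tfrac34(\ell-\log\log x)-\ell^{1/3}\qquad\text{for }3\le x\le n.
\end{equation}
By Proposition \ref{nt}(a), for each integer $u\le\ell$ only $O(Ne^{-Q(3/4)u})$ integers $a\le N$ have fewer than $3u/4$ odd prime factors above $n^{e^{-u}}$. Summing over $u\ge\ell^{1/3}$, we see that \eqref{bar2} fails for $o(N)$ integers. So $|\mathcal G|\ge(1+2\eps)n$ by Proposition \ref{nt}(c).

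Take $\Y$ from Lemma \ref{sets}(a) with $\lambda=1-(|\xi|+2)/\sqrt\ell$, and let the classes of $A_2$ be the sets $y\cP(y)$, $y\in\Y$. Then $A_2\subset\mathcal G$ and $|A_2|\ge n\ell^{-O(1)}$, and the primes in the sets $\cP(y)$ exceed $N^{1-1/\ell}$.

Remove from $\mathcal G$ the $O(N/\ell)$ integers with a prime factor above $N^{1-1/\ell}$. Partition the rest according to the multiset of pairs $(j,\lfloor\ell^2\log p\rfloor)$, taken over the prime powers $p^j$ exactly dividing $a$. There are at most $L^{O(\ell)}=n^{o(1)}$ parts. The parts of size at least $n^{1-1/200}$ are the classes of $A_1$. This is a label system with $|A_1|\ge(1+\eps)n$.

For any two members of a class, there is a bijection between their divisors that changes each divisor by a factor of at most 2. Also, if $c$ is counted by $r(a,b)$, then $c=at/s$ with $s\mid a$, $t\mid b$ and $1/\ell\le s/t\le\ell$. Hence, for \emph{every} $a\in C$ and $b\in C'$,
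\[R(C,C')\le\rho(a,b):=|\{(s,t):s\mid a,\ t\mid b,\ \ell^{-2}\le s/t\le\ell^2\}|.\]
It follows that $\bar R\le\ell^{O(1)}N^{-2}\sum_{a,b\in\mathcal G}\rho(a,b)$.

Write $a=ss'$ and $b=tt'$. Exchanging $(s,t)$ with $(s',t')$ if necessary, it suffices to count the quadruples with $s\le\sqrt N$ and $\ell^{-3}\le s/t\le\ell^3$. Suppose $T/2<s\le T$, where $T\le2\sqrt N$ is a power of 2, and put $x=\ell^3T$. Then $s,t\le x$ and $s',t'\le2\ell^6N/x$. By \eqref{bar2}, both $\Omega(a,x)$ and $\Omega(b,x)$ are at most $h_x=h-\frac34(\ell-\log\log x)+\ell^{1/3}$. By Proposition \ref{nt}(a), the number of these quadruples is at most
\[4^{h_x}\Big(\sum_{s\le x}2^{-\Omega(s)}\Big)^2\Big(\sum_{s'\le2\ell^6N/x}2^{-\Omega(s',x)}\Big)^2\ll\frac{4^{h_x}\ell^{12}N^2}{(\log x)^2}\le\frac{4^{h+\ell^{1/3}}\ell^{12}N^2}{L\log x},\]
where we used $\frac34\log4>1$. The sum of $1/\log x$ over $T$ is $O(\ell)$, so $\bar R\le4^{h+O(\ell^{1/3})}/L$. By \eqref{defk},
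\[d^2\bar R\le nL\,4^{-(\eta+o(1))\sqrt\ell}=o(|A_2|L).\]
Lemma \ref{system}(II) gives $P(n,d)\le N$, and $\eps$ was arbitrary. \qed

\section{Proof of the lower bounds}\label{lower}

\subsection{Counting solutions to $ab=a'b'$}

\begin{proof}[Proof of Theorem \ref{super}]
In this proof only, $L=\log N$ and $\ell=\log\log N$. Put $z=L^8$. Discard from $A$ the integers $a$ such that $a\le N/L^2$, or $\Omega(a)>5\ell$, or $a$ is divisible by a power of 2 exceeding $L^2$, or by $p^2$ for a prime $p>z$. By Proposition \ref{nt}(a), this removes $O(N/L^2)=o(m)$ elements.

Every remaining element can be written as $a=svq$. Here $q\ge N^{1/(6\ell)}$ is its largest prime factor, $s\le\exp(O(\ell^2))$ is composed of primes up to $z$, and $v$ is a product of distinct primes from $(z,q)$. Either at least $\pi(N)+m/3$ of these elements have $v=1$, or at least $m/3$ have $v>1$.

\medskip

{\bf Case 1.} {\em At least $\pi(N)+m/3$ elements have $v=1$.} Join $s$ to $q$ for each such element. At least $m/3$ edges meet primes $q$ of degree at least two. These primes lie in $O(\ell^2)$ dyadic intervals, so one interval $(N/(2T),N/T]$, with $T=N^{o(1)}$, accounts for $\gg m/\ell^2$ of these edges. Apply Proposition \ref{c4}, with $X$ the set of primes of degree at least two in this interval and $Y=[2T]$. As $|X||Y|\ll N/L$, there are $\gg m^4L^2/(N^2\ell^8)$ cycles of length four. Distinct cycles give distinct solutions $sq\cdot s'q'=sq'\cdot s'q$, each in four distinct elements. This is more than we need.

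\medskip

{\bf Case 2.} {\em At least $m/3$ elements have $v>1$.} Let $p^-$ and $p^+$ be the smallest and largest prime factors of $v$. There is a set $B$ of $\gg m/\ell^3$ such elements on which
\[h=\Omega(v),\qquad j_0=\lfloor\log\log p^-\rfloor,\qquad j_1=\lceil\log\log p^+\rceil\]
are constant. Let $H=j_1-j_0+O(1)$ be the sum of $1/p$ over the primes with $j_0\le\log\log p\le j_1$.

We split each $a\in B$ as $a=xy$ with $y\mid v$, according to one of two rules. Under each rule, every element has $t$ splittings, $y$ has $i$ prime factors, and the values of $y$ lie in $J$ dyadic intervals.
\begin{itemize}
\item First rule: $y=p^-$. Here $i=t=1$ and $J\ll e^{j_0}$.
\item Second rule: $y$ is any divisor of $v$ with $i=\lceil h/2\rceil$ prime factors. Here $t=\binom hi\gg2^h/\ell$ and $J\ll\ell e^{j_1}$.
\end{itemize}
Fix a rule. For $T$ a power of 2, let $G_T$ be the bipartite graph whose edges are the splittings $(x,y)$ with $T\le y<2T$. Let $X_T,Y_T$ be its parts, with no isolated vertices, and let $e_T$ be its number of edges. Thus $\sum_Te_T=t|B|$.

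Each $x\in X_T$ has the form $sv'q\le N/T$, where $v'$ is a product of $h-i$ of the primes counted by $H$. Given $s$ and $v'$, there are $O(\ell N/(Tsv'L))$ choices of $q$, and the sum of $1/s$ is $O(\ell)$. Hence
\[|X_T|\ll\frac{\ell^2N}{TL}\cdot\frac{H^{h-i}}{(h-i)!},\qquad\sum_T\frac{|Y_T|}T\le\frac{2H^i}{i!}.\]
Since $\binom hi\le5\ell t$ under both rules,
\begin{equation}\label{XY}
\sum_T|X_T||Y_T|\ll\ell^3t\,\frac NL\cdot\frac{H^h}{h!}.
\end{equation}

Ignore the graphs with $e_T<N/L^3$, which have $o(|B|)$ edges in total. The others satisfy the hypotheses of Proposition \ref{c4}, because $|X_T|\le N/T$, $|Y_T|\le T$ and $z/2\le T\le N^{1-1/(6\ell)}$. By H\"older's inequality and \eqref{XY}, their total number of 4-cycles is
\begin{equation}\label{count}
\gg\sum_T\frac{e_T^4}{|X_T|^2|Y_T|^2}\ge\frac{(\sum_Te_T)^4}{J(\sum_T|X_T||Y_T|)^2}\gg\frac{m^4L^2}{N^2\ell^{18}}\cdot\frac{t^2}J\Big(\frac{h!}{H^h}\Big)^2.
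\end{equation}

Now $t^2/J\gg e^{-j_0}$ under the first rule, and $t^2/J\gg4^he^{-j_1}\ell^{-3}$ under the second. Let $\theta=\log\log4/\log2\in(0,1)$, so that $\theta+2^{1-\theta}=2-\delta$. Taking a weighted geometric mean, one of the rules has
\[t^2/J\gg\ell^{-3}4^{\theta h}e^{-j_0-\theta(j_1-j_0)}.\]
Since $(2^{-\theta}H)^h/h!\le\exp(2^{-\theta}H)$, this rule satisfies
\[\frac{t^2}J\Big(\frac{h!}{H^h}\Big)^2\gg\ell^{-3}e^{-j_0-(2-\delta)(j_1-j_0)}\ge\ell^{-3}e^{-(2-\delta)j_1}\gg\ell^{-3}L^{\delta-2}.\]
By \eqref{count}, it gives $\gg m^4L^\delta/(N^2\ell^{21})\ge N^2/L^6$ cycles.

A cycle with vertices $x,x',y,y'$ yields the solution $xy\cdot x'y'=xy'\cdot x'y$. If $y$ and $y'$ have a common prime factor, it exceeds $z$, so the number of such cycles is at most
\[\sum_T(N/T)^2\sum_{p>z}(2T/p)^2\ll N^2/L^7.\]
This is negligible. For the other cycles, the ordered solution determines $y/y'$ and hence the cycle. Finally, only $N^{1+o(1)}$ of these solutions have a repeated entry. Thus $\En(A)\gg m^4L^\delta/(N^2\ell^{21})$.
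\end{proof}

\subsection{Random graphs}

The next lemma is the first moment argument of \cite{TV}.

\begin{lemma}\label{first}
If $\En(A)\ge50n^3L/d^2$ for every $n$-element set $A\subset[N]$, then $P(n,d)>N$.
\end{lemma}

\begin{proof}
Let $G$ be the binomial random graph on $n$ vertices with edge probability $p=d/(2n)$. With probability $1-o(1)$ its maximum degree is at most $d$. Fix an injection $V(G)\to[N]$ with image $A$. Since $g_m=n^{o(1)}$, at least two of the $g_m$ pairs with product $m$ are edges with probability at least $\binom{g_m}2p^2(1-p)^{g_m}\ge\frac12\binom{g_m}2p^2$. These events are independent for different $m$. So the injection is product-injective with probability at most $\exp(-p^2\En(A)/2)\le e^{-6nL}$. There are at most $N^n\le e^{2nL}$ injections.
\end{proof}

We also note that if $B\subset A$ is large and the products of pairs from $B$ take at most $T\le|B|^2/10$ values, then convexity gives
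\begin{equation}\label{cs}
\En(A)\ge|B|^4/(20T).
\end{equation}

\subsection{The lower bounds in Theorem \ref{sharp}}

We prove $P(n,d)\gg n/F$ for all $\gamma\le1/2$. This is trivial if $k\ge\ell$, so assume $k<\ell$. Then $h=\lfloor k\rfloor$ satisfies $0.7\ell\le h\le\ell$, and $F\ge1/L$. Let $N=\lfloor cn/F\rfloor$ with $c$ a small constant. We may assume $N\ge n$.

By Proposition \ref{nt}(b), only $O(NF)=O(cn)$ integers $a\le N$ have $\Omega(a)<h$. So every $n$-element set $A\subset[N]$ has a subset $B$ of size at least $n/2$ on which $\Omega\ge h$. We have $(2h)!\gg4^hh!^2/\sqrt\ell$ and $\ell^h/h!\le LF$. By \eqref{tail} and \eqref{defk}, the number of products of pairs from $B$ is therefore
\[\ll N^2LF^2\sqrt\ell\,4^{-k}\le c^2nd^2/L\le c^2n^2.\]
For small $c$, \eqref{cs} gives $\En(A)\ge50n^3L/d^2$, and Lemma \ref{first} gives $P(n,d)>N$.

For part (ii), fix $0<\eps<1$ and choose $\eta>0$ with $(1-\eps)\Phi(-\xi+\eta)<(1-\eps/2)\Phi(-\xi)$. Put $N=\lfloor(1-\eps)n/\Phi(-\xi)\rfloor$ and $h=\ell-(\xi-\eta)\sqrt\ell$, and again assume $N\ge n$. By Proposition \ref{nt}(c), every $n$-element set $A\subset[N]$ has a subset $B$ of size at least $\eps n/2$ on which $\Omega\ge h$. By Proposition \ref{nt}(a) with $g=2^\Omega$, the number of products of pairs from $B$ is
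\[\ll N^2L\,4^{-h}=o(nd^2/L).\]
Again \eqref{cs} and Lemma \ref{first} give $P(n,d)>N$. \qed

\subsection{The lower bounds in Theorem \ref{main}}

For $\gamma\le1-\log2$, use $P(n,d)\ge n$. For $1-\log2\le\gamma\le1/2$ we have $k=\lambda\ell+O(\log\ell)$ with $\lambda=(1-\gamma)/\log2$. Chernoff's bound for the Poisson distribution gives $F\le L^{-Q(\lambda)}\ell^{O(1)}$, so the required bound follows from $P(n,d)\gg n/F$.

For $1/2\le\gamma\le(3-\delta)/2$, let $N=\lfloor nL^{f(\gamma)}\ell^{-12}\rfloor$, so that $\pi(N)\le n/2$. Apply Theorem \ref{super} with $m=n/2$. Every $n$-element set $A\subset[N]$ satisfies
\[d^2\En(A)\gg n^3L^{2\gamma+\delta-2f(\gamma)}\ell^2=n^3L\ell^2,\]
so $P(n,d)>N$ by Lemma \ref{first}. Larger $\gamma$ follow by monotonicity.

Finally, let $d=\sqrt n\,L^{(3-\delta)/2}\ell^{12}$, fix $0<\eps<1$, and put $N=\lfloor(1-\eps)nL\rfloor$. Then $\pi(N)\sim(1-\eps)n$. Theorem \ref{super} with $m=\eps n/2$ gives $d^2\En(A)\gg_\eps n^3L\ell^2$ for every $n$-element set $A\subset[N]$. So $P(n,d)>N$ by Lemma \ref{first}. Hence $P(n,d)\sim n\log n$ for this and all larger $d$, which completes the proof of Theorem \ref{main}. \qed

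\begin{thebibliography}{99}

\bibitem{A} N. Alon. Independence numbers of locally sparse graphs and a Ramsey type problem. {\em Random Structures Algorithms} 9 (1996), 271--278.

\bibitem{BP} B. Bollob\'as and O. Pikhurko. Integer sets with prescribed pairwise differences being distinct. {\em European J. Combin.} 26 (2005), 607--616.

\bibitem{BMT} R. de la Bret\`eche, M. Munsch and G. Tenenbaum. Small G\'al sums and applications. {\em J. London Math. Soc.} 103 (2021), 336--352.

\bibitem{CRR} J. Cilleruelo, D. S. Ramana and O. Ramar\'e. Quotient and product sets of thin subsets of the positive integers. {\em Proc. Steklov Inst. Math.} 296 (2017), 52--64.

\bibitem{DJPR} E. Davies, M. Jenssen, W. Perkins and B. Roberts. On the average size of independent sets in triangle-free graphs. {\em Proc. Amer. Math. Soc.} 146 (2018), 111--124.

\bibitem{DP} M. Delcourt and L. Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981.

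\bibitem{E} P. Erd\H os. On sequences of integers no one of which divides the product of two others and on some related problems. {\em Tomsk. Gos. Univ. Ucen. Zap.} 2 (1938), 74--82.

\bibitem{F1} K. Ford. The distribution of integers with a divisor in a given interval. {\em Ann. of Math.} 168 (2008), 367--433.

\bibitem{F2} K. Ford. Extremal properties of product sets. {\em Proc. Steklov Inst. Math.} 303 (2018), 220--226.

\bibitem{HT} R. R. Hall and G. Tenenbaum. {\em Divisors}. Cambridge University Press, 1988.

\bibitem{KW} A. G. Konheim and B. Weiss. An occupancy discipline and applications. {\em SIAM J. Appl. Math.} 14 (1966), 1266--1274.

\bibitem{M} M. Molloy. The list chromatic number of graphs with small clique number. {\em J. Combin. Theory Ser. B} 134 (2019), 264--284.

\bibitem{PS} C. Pomerance and A. S\'ark\"ozy. On products of sequences of integers. {\em Colloq. Math. Soc. J\'anos Bolyai} 51 (1990), 447--463.

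\bibitem{S} J. B. Shearer. On the independence number of sparse graphs. {\em Random Structures Algorithms} 7 (1995), 269--271.

\bibitem{TV} M. Tait and J. Verstra\"ete. On sets of integers with restrictions on their products. {\em European J. Combin.} 51 (2016), 268--274. Statements are quoted from the 2014 arXiv version.

\bibitem{T} G. Tenenbaum. {\em Introduction to Analytic and Probabilistic Number Theory}. Cambridge University Press, 1995.

\bibitem{XZ} M. W. Xu and Y. Zhou. On product sets of arithmetic progressions. {\em Discrete Analysis} 2023:10.

\end{thebibliography}
\end{document}
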